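\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Stabilizers of free $F_N$-trees]
{An elementary proof that stabilizers of free $F_N$-trees are virtually cyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\def\epsilon{\varepsilon}
\def\phi{\varphi}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\FN}{F_N}
\newcommand{\R}{\mathbb R}
\newcommand{\inv}{^{-1}}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Kapovich and Lustig: the projective class of a free minimal isometric action of $\FN$ on an $\R$-tree has virtually cyclic stabilizer in $\Out(\FN)$, and this stabilizer is finite if the orbits of branch points are not dense.

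The earlier proof quotes the index theorem of Gaboriau and Levitt. Here the case that is needed follows from a count in a finite subtree. The rest of the argument takes place on two overlapping rays.
\end{abstract}

\maketitle

\section{Introduction}

The outer automorphism group of the free group $\FN$ acts on compactified Outer space, whose points are projective classes $[T]$ of $\R$-trees with isometric $\FN$-actions. A subgroup of $\Out(\FN)$ can often be understood by finding a point that it fixes, so one wants to know the point stabilizers. For free actions the answer was found by Kapovich and Lustig \cite[Theorem 1.1]{KL}:

\begin{thm}\label{main}
Suppose that $\FN$, with $N\ge2$, acts freely, minimally and isometrically on an $\R$-tree $T$. Then $\Stab_{\Out(\FN)}([T])$ is virtually cyclic. It is finite whenever the $\FN$-orbits of branch points fail to be dense in $T$.
\end{thm}

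The purpose of this paper is to prove Theorem~\ref{main} from first principles. We obtain it in the more precise form of \cite[Theorem 4.4]{KL}: the stabilizer is $P_T$ or $P_T\rtimes\mathbb Z$, where $P_T$ is the finite group of those elements that are realized by isometries of $T$ (Theorem~\ref{thm:vc} below). Apart from basic properties of $\R$-trees, we use only that abelian subgroups of $\FN$ are cyclic.

For attracting trees of iwip automorphisms, virtual cyclicity of the stabilizer goes back to Bestvina, Feighn and Handel \cite{BFH}, who used train tracks. The proof in \cite{KL} uses instead the homotheties of $T$ that realize the stabilizer, and shows that the stretching factor homomorphism $\lambda$ has finite kernel and cyclic image. It draws on the index theorem of Gaboriau and Levitt \cite{GL}, on properties of homotheties from \cite{GJLL}, and on Levitt's decomposition of trees without dense orbits \cite{Le}.

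There are other approaches to the image of $\lambda$, which apply to non-free actions too. A footnote in \cite{KL} records Levitt's observation that its cyclicity follows from an earlier theorem of Lustig, and Mutanguha \cite{Mu} derives it from his theory of limit forests. Stabilizers of arational trees of free products are studied by Guirardel and Horbez \cite{GH}, who rely on work of Guirardel and Levitt. None of this is needed here.

Our argument has three steps.

\smallskip
(1) There are finitely many orbits of directions at branch points (Proposition~\ref{prop:count}). This is due to Gaboriau and Levitt \cite{GL}; for orbits of branch points of free actions see also the earlier work of Jiang \cite{Ji}. We borrow from \cite{GL} the idea of comparing the Euler characteristics of an orbit graph of points and an orbit graph of directions. In \cite{GL} this is done for geometric trees, and general trees are reached by approximation. We count directly in the convex hull of a finite piece of one orbit, where both graphs are finite forests.

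\smallskip
(2) After passing to a subgroup of finite index, $\lambda$ is injective on the group of homotheties that fix a given branch point (Lemma~\ref{lem:rigid}). This step is taken from \cite{KL}. We add the observation that this group is therefore abelian, so that all of its elements have \emph{the same} eigenrays (Lemma~\ref{lem:ray}).

\smallskip
(3) Take two branch points whose eigenrays overlap. Stretching by a factor $t$ about one of them, after shrinking by $t$ about the other, gives an element of $\FN$. For $t$ slightly larger than $1$, it translates a fixed segment by an amount proportional to $t-1$. Such elements commute, and this keeps $t$ away from $1$ (Proposition~\ref{prop:cyclic}). The use of commuting short translations is standard, and it also concludes the proof of \cite[Proposition 4.3]{KL}. There the translations are produced from a sequence of automorphisms, conjugated so that their eigenrays have long overlaps, by means of three families of homotheties and a limit argument. With common eigenrays, the one-line formula \eqref{eq:translate} replaces that construction.

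\smallskip
The finiteness assertion of Theorem~\ref{main} then comes from looking at the diameter of $T/\FN$ (Lemma~\ref{lem:dense}), with no decomposition of $T$.

\section{Preliminaries}\label{sect:prelim}

Throughout, $N\ge2$ and $(T,d)$ is an $\R$-tree with a free isometric action of $\FN$. The action is \emph{minimal}, meaning that $T$ is its only non-empty invariant subtree. We regard $\FN$ as a group of isometries of $T$, and we fix a free basis $A$ of $\FN$.

An isometry of an $\R$-tree without fixed points translates along an axis (see \cite[\S1]{CM}). Thus for $1\ne w\in\FN$ the \emph{translation length} $\|w\|=\inf_{p\in T}d(p,wp)$ is positive, and $\|w^k\|=|k|\,\|w\|$ for all $k\in\mathbb Z$.

A \emph{direction} at $x\in T$ is a component of $T\smallsetminus\{x\}$. Two points $p,q\neq x$ lie in the same direction exactly when the segment $[x,p]\cap[x,q]$ is non-degenerate. A direction at $x$ is an open set whose only boundary point is $x$. Hence $\FN$ acts freely on directions, and distinct directions at the same point lie in distinct orbits.

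A \emph{branch point} is a point with at least three directions. Branch points exist: otherwise $T$ would be an interval, the free action would be by translations, and $\FN$ would be abelian.

A \emph{finite subtree} $L\subseteq T$ is the convex hull of a non-empty finite set. For $y\in L$ let $v_L(y)$ be the number of directions at $y$ that meet $L$. We call $y$ a branch point of $L$ if $v_L(y)\ge3$. Since a finite tree has one more vertex than it has edges,
\begin{equation}\label{eq:euler}
\sum_{y\in L}\big(v_L(y)-2\big)=-2 .
\end{equation}

\begin{prop}[Gaboriau--Levitt \cite{GL}]\label{prop:count}
The directions at branch points of $T$ fall into at most $6N-6$ orbits under $\FN$.
\end{prop}

\begin{proof}
Let $Z$ be a finite set of points, or of directions. Form a graph $\Gamma(Z)$ with vertex set $Z$ by joining $z$ to $az$ whenever $a\in A$ and $z\in Z\cap a\inv Z$. As the action is free, $\Gamma(Z)$ is a subgraph of a disjoint union of Cayley trees. So it is a forest, and its number of components is
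\[
c(Z)=|Z|-\sum_{a\in A}|Z\cap a\inv Z| .
\]

Fix a branch point $o$ of $T$. Let $B\subseteq\FN$ be the set of words of length at most $n$, where $n\ge1$, and let $K$ be the convex hull of $Bo$. By minimality these hulls exhaust $T$ as $n$ grows. We take $n$ so large that $o$ is a branch point of $K$. Let $Y$ consist of $Bo$ and the branch points of $K$, and let $D$ be the set of directions at points of $Y$ that meet $K$. Any given finite set of directions at branch points of $T$ lies in $D$ once $n$ is large, and $D$ meets at most $c(D)$ orbits. It therefore suffices to show that $c(D)\le 6N-6$.

Since $Y$ contains all endpoints and branch points of $K$, equation \eqref{eq:euler} gives $|D|-2|Y|=-2$. For $a\in A$ consider the finite subtree $L=K\cap a\inv K$, which contains $o$. The set $Y\cap a\inv Y\subseteq L$ contains every branch point of $L$, because such a point is a branch point of both $K$ and $a\inv K$. Moreover, a direction at a point of $Y\cap a\inv Y$ that meets $L$ belongs to $D\cap a\inv D$. Hence
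\[
|D\cap a\inv D|-2\,|Y\cap a\inv Y|\ \ge\sum_{y\in Y\cap a\inv Y}\big(v_L(y)-2\big)\ \ge\ -2,
\]
as the terms of \eqref{eq:euler} left out of this sum are non-positive. Subtracting these $N$ inequalities from $|D|-2|Y|=-2$, we find
\begin{equation}\label{eq:count}
c(D)-2c(Y)\le 2N-2 .
\end{equation}

Deleting the letters of a word from the left joins any point of $Bo$ to $o$ in $\Gamma(Y)$. So every component of $\Gamma(Y)$ contains a branch point of $K$. Choose one such point in each component, and three directions in $D$ at each chosen point. These directions lie in distinct components of $\Gamma(D)$: a path in $\Gamma(D)$ projects to a path in $\Gamma(Y)$, and distinct directions at the same point lie in distinct orbits. Thus $3c(Y)\le c(D)$. Now \eqref{eq:count} gives $c(Y)\le2N-2$, and then $c(D)\le 6N-6$.
\end{proof}

\section{Homotheties and their common eigenrays}\label{sect:rays}

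\begin{defn}\label{defn:G}
A \emph{homothety} of $T$ is a bijection $H\colon T\to T$ that multiplies all distances by a constant $\lambda(H)>0$, its \emph{stretching factor}. We write $G$ for the group of homotheties that normalize $\FN$.
\end{defn}

By definition, the outer class of $\Phi\in\Aut(\FN)$ fixes $[T]$ if the action twisted by $\Phi$ is equivariantly isometric to a rescaling of the given action. This says precisely that some homothety $H$ satisfies $HwH\inv=\Phi(w)$ for all $w\in\FN$. Conjugation therefore defines a surjective homomorphism
\[
\pi\colon G\to\Stab_{\Out(\FN)}([T]),\qquad\text{with }\FN\le\Ker(\pi).
\]
Since $\|HwH\inv\|=\lambda(H)\|w\|$, and translation length is invariant under conjugation in $\FN$, the number $\lambda(H)$ depends only on $\pi(H)$. So the homomorphism $\lambda\colon G\to\R_{>0}$ descends to the stabilizer.

The next statement is well known (compare \cite{GJLL,Pa}).

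\begin{lem}\label{lem:dense}
If $\lambda(H)\ne1$ for some $H\in G$, then every $\FN$-orbit is dense in $T$.
\end{lem}

\begin{proof}
Let $K$ be the convex hull of a point $o$ and the points $ao$, $a\in A$. Since $wK$ meets $waK$ for all $w\in\FN$ and $a\in A$, the set $\FN K$ is an invariant subtree, and hence equals $T$. Consequently
\[
\Delta=\sup_{p,q\in T}d(p,\FN q)\le\operatorname{diam}K<\infty .
\]
Now $H$ permutes the orbits and multiplies distances by $\lambda(H)$. Thus $\Delta=\lambda(H)\Delta$, and so $\Delta=0$.
\end{proof}

\begin{conv}[The subgroup $G^0$]\label{conv:G0}
The group $G$ permutes the $\FN$-orbits of directions at branch points. Let $G^0$ be the kernel of this action. It contains $\FN$, and it has finite index in $G$ by Proposition~\ref{prop:count}. We put $\Lambda=\lambda(G^0)$, and we denote by $G^0_x$ the stabilizer in $G^0$ of a point $x$.
\end{conv}

The following lemma repeats the argument of \cite[Lemma 3.5 and Propositions 4.1, 4.2]{KL}.

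\begin{lem}\label{lem:rigid}
For every branch point $x$ the following hold:
\begin{enumerate}
\item We have $G^0=\FN G^0_x$, and $G^0_x$ fixes each direction at $x$.
\item The map $\lambda\colon G^0_x\to\Lambda$ is an isomorphism, and $G^0\cap\Ker(\lambda)=\FN$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $H\in G^0$ and let $\delta$ be a direction at $x$. Then $H\delta=w\delta$ for some $w\in\FN$, so that $Hx=wx$ and $w\inv H\in G^0_x$. If $Hx=x$, then $w=1$ by freeness, and $H\delta=\delta$.

\smallskip\noindent
(2) In view of (1), it is enough to show that an isometry $H\in G^0_x$ is the identity. Suppose that $Hp\ne p$, and write $[x,p]\cap[x,Hp]=[x,z]$. Then $H$ fixes $z$, and it sends the direction at $z$ containing $p$ to a different direction, the one containing $Hp$. Either $z=x$, or a third direction at $z$ contains $x$. In both cases $z$ is a branch point, which contradicts (1) applied to $z$.
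\end{proof}

In particular, $G^0_x$ is abelian. Eigenrays of a single homothety are familiar from \cite{GJLL}; commutativity gives a ray that serves the whole group.

\begin{lem}\label{lem:ray}
Assume that $\Lambda\ne\{1\}$, and let $\delta$ be a direction at a branch point $x$. Then there is an isometric embedding $\rho\colon[0,\infty)\to\delta\cup\{x\}$, with $\rho(0)=x$, such that
\[
H\rho(s)=\rho\big(\lambda(H)s\big)\qquad\text{for all } H\in G^0_x \text{ and } s\ge0 .
\]
\end{lem}

We call $\rho$ the \emph{eigenray} at $x$ in the direction $\delta$, and we identify it with its image.

\begin{proof}
By Lemma~\ref{lem:rigid} there is $H_0\in G^0_x$ with $\lambda(H_0)>1$, and $H_0\delta=\delta$. Pick $q\in\delta$. Then $[x,q]\cap[x,H_0\inv q]=[x,p]$ with $p\ne x$. Both $p$ and $H_0p$ lie on $[x,q]$, so $[x,p]\subseteq[x,H_0p]$. Hence $\rho=\bigcup_{n\ge0}[x,H_0^np]$ is an $H_0$-invariant ray from $x$ into $\delta$.

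Any $H\in G^0_x$ fixes $\delta$ and commutes with $H_0$, so $H\rho$ is again such a ray. The common initial part of $\rho$ and $H\rho$ is non-degenerate and $H_0$-invariant, and therefore unbounded. Thus $H\rho=\rho$, and the formula follows because $H$ fixes $x$.
\end{proof}

\section{Proof that the stabilizer is virtually cyclic}\label{sect:proof}

\begin{prop}\label{prop:cyclic}
The group $\Lambda\le\R_{>0}$ is cyclic.
\end{prop}

\begin{proof}
We may assume that $\Lambda\ne\{1\}$. Let $\rho$ be the eigenray at a branch point $x$ in some direction $\delta$. By Lemma~\ref{lem:dense} the open set $\delta$ contains a branch point $z\in\FN x$. Write $\rho\cap[x,z]=[x,y]$. Then $y\ne x$, and $y$ is a branch point, since either $y=z$ or $[x,z]$ leaves $\rho$ at $y$. Rescale the metric so that $y=\rho(1)$. Let $\rho'$ be the eigenray at $y$ in the direction containing $\rho(2)$, and choose $\epsilon>0$ such that
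\[
\rho'(s)=\rho(1+s)\qquad\text{for } 0\le s\le\epsilon .
\]

Put $S=\Lambda\cap(1,1+\epsilon]$. For $t\in S$, Lemma~\ref{lem:rigid} provides $H_t\in G^0_x$ and $H'_t\in G^0_y$, both with stretching factor $t$, and shows that $w_t=H_t(H'_t)\inv$ belongs to $\FN$. By Lemma~\ref{lem:ray}, applied first to $\rho'$ and then to $\rho$,
\begin{equation}\label{eq:translate}
w_t\,\rho(1+s)=H_t\,\rho(1+s/t)=\rho(t+s)\qquad\text{for } 0\le s\le\epsilon .
\end{equation}
For $t,t'\in S$ this gives
\[
w_tw_{t'}\,y=\rho(t+t'-1)=w_{t'}w_t\,y ,
\]
so $w_t$ and $w_{t'}$ commute, the action being free. Hence all the $w_t$ lie in one cyclic subgroup $\langle u\rangle\le\FN$, with $u\ne1$. Since $w_ty=\rho(t)\ne y$, each $w_t$ is a non-zero power of $u$, and
\[
t-1=d(y,w_ty)\ge\|w_t\|\ge\|u\|>0\qquad\text{for all } t\in S .
\]
Thus $1$ is isolated in $\Lambda$. A discrete subgroup of $\R_{>0}$ is cyclic.
\end{proof}

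Let $P_T$ denote the kernel of $\lambda$ on $\Stab_{\Out(\FN)}([T])$. The following statement contains Theorem~\ref{main}.

\begin{thm}\label{thm:vc}
Let $\FN$, with $N\ge2$, act freely, minimally and isometrically on an $\R$-tree $T$.
\begin{enumerate}
\item[(a)] The group $P_T$ is finite, and $\Stab_{\Out(\FN)}([T])$ is either $P_T$ or a semidirect product $P_T\rtimes\mathbb Z$. In particular it is virtually cyclic.
\item[(b)] If some $\FN$-orbit is not dense in $T$, then $\Stab_{\Out(\FN)}([T])$ is the finite group $P_T$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $m$ be the index of $G^0$ in $G$. By Lemma~\ref{lem:rigid}(2), the group $\FN$ has index at most $m$ in the kernel of $\lambda\colon G\to\R_{>0}$. The map $\pi$ sends this kernel onto $P_T$ and is trivial on $\FN$. Hence $P_T$ is finite.

The quotient of the stabilizer by $P_T$ is $\lambda(G)$. The map $t\mapsto t^m$ embeds $\lambda(G)$ in $\Lambda$, so $\lambda(G)$ is trivial or infinite cyclic by Proposition~\ref{prop:cyclic}. In the first case the stabilizer is $P_T$. In the second it is an extension with kernel $P_T$ and quotient $\mathbb Z$, and every such extension splits.

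\smallskip\noindent
(b) In this case $\lambda(G)=\{1\}$ by Lemma~\ref{lem:dense}.
\end{proof}

\end{document}
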